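\documentclass[a4paper,twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[headings]{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\fO}{{\mathfrak O}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\dT}{{\mathcal T}}
\DeclareMathOperator{\rM}{M}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\hrule width\hsize
\vspace{1.2cm}

\title[Linear factors and quaternionic lattices]{Linear factors of twisted polynomials and \\
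the quaternionic lattices of Stix and Vdovina}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent \small {\bf Abstract} --- We give a short proof of the theorem of Stix and Vdovina that presents a series of irreducible arithmetic lattices in $\PGL_2(\bF_q((t))) \times \PGL_2(\bF_q((t)))$. The argument takes place in the twisted polynomial ring over $\bF_{q^2}$. Division by a central quadratic polynomial provides the generators. The formula for the product of two linear polynomials provides the relations and also shows that they suffice. No building is needed for the presentation, and the simply transitive action on $T_{q+1} \times T_{q+1}$ follows afterwards by counting words.
\end{quotation}

\setcounter{tocdepth}{1} {\scriptsize \tableofcontents}

\section{Introduction}

The lattices of Stix and Vdovina \cite{SV} can be approached from two sides:
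\begin{enumerate}
\item[(i)] they are groups of automorphisms of a product of two trees, and
\item[(ii)] they are groups of units, modulo scalars, in a ring of non-commutative polynomials.
\end{enumerate}
Their presentations were found from the first side. In this note we obtain them from the second side alone, and then deduce the geometry.

\smallskip

Hamilton's quaternions yield lattices that are simply transitive on the vertices of a product of two trees of different valencies, by work of Mozes \cite{Mozes}, Burger and Mozes \cite{BM}, and Rattaggi \cite{Rattaggi}. Equal valencies were achieved in \cite{SV} by passing to the function field $K = \bF_q(t)$, as follows. Fix an odd prime power $q$, a non-square $c \in \bF_q^\ast$, and $\tau \in \bF_q \setminus \{0,1\}$. Put
\[
\fO = \bF_q[t]\{Z,F\}/(Z^2 = c,\ F^2 = t(t-1),\ ZF = -FZ), \qquad D = \fO \otimes_{\bF_q[t]} K,
\]
and identify $\bF_q[Z]$ with $\bF_{q^2}$. We are interested in the points of $G = \PGL_{1,\fO}$ over the rings
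\[
R' = \bF_q\Big[t,\frac{1}{t(t-\tau)}\Big] \quad \subset \quad R = R'\Big[\frac{1}{t-1}\Big].
\]
Both rings are principal, so $G(R') = (\fO \otimes R')^\ast/R'^\ast$ and $G(R) = (\fO \otimes R)^\ast/R^\ast$. We view these arithmetic groups as subgroups of $D^\ast/K^\ast$. The main result of \cite{SV}, Theorem~A there, is the following.

\begin{thmABC}[see Theorem~\ref{thm:presentation} and Corollary~\ref{cor:lattice}] \label{thm:A}
Suppose that $\delta$ generates $\bF_{q^2}^\ast$ and that $\zeta \in \bF_{q^2}^\ast$ satisfies $\zeta^{1+q} = (\tau-1)/\tau$. Then $G(R')$ is an irreducible lattice in $\PGL_2(\bF_q((t))) \times \PGL_2(\bF_q((t)))$, and
\begin{equation} \label{eq:presentation}
G(R') \simeq \left\langle \ d,a,b \ \left|
\begin{array}{c}
d^{q+1} = a^2 = b^2 = 1, \\[0.5ex]
(d^i a d^{-i})(d^j b d^{-j}) = (d^l b d^{-l})(d^k a d^{-k}) \ \text{ for } 0 \leq i,l \leq q
\end{array}
\right. \right\rangle.
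\end{equation}
Here $j$ and $k$ are defined modulo $q+1$ by the following equations in $\bF_{q^2}^\ast/\bF_q^\ast$:
\begin{equation} \label{eq:star} \tag{$\star$}
\delta^{j-l} = \big(1 - \zeta \delta^{(i-l)(1-q)}\big) \, \delta^{(q+1)/2}, \qquad
\delta^{k-i} = \Big(1 - \frac{1}{\zeta \delta^{(i-l)(1-q)}}\Big) \, \delta^{(q+1)/2}.
\end{equation}
\end{thmABC}

The same method proves the results that accompany this theorem in \cite{SV}~\S4.4.

\begin{thmABC}[see Theorems~\ref{thm:gamma} and~\ref{thm:transitive}, and Corollary~\ref{cor:GR}] \label{thm:B}
There is a torsion free group $\Gamma_\tau$ such that
\[
G(R') = \Gamma_\tau \rtimes \bZ/(q+1)\bZ \quad \text{ and } \quad G(R) = \Gamma_\tau \rtimes \Delta
\]
with $\Delta$ dihedral of order $2(q+1)$. The group $\Gamma_\tau$ is simply transitive on the vertices of the product $T_{q+1} \times T_{q+1}$ of the Bruhat--Tits trees at $t = \infty$ and $t = \tau$. Both $\Gamma_\tau$ and $G(R)$ have explicit finite presentations.
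\end{thmABC}

We do not revisit the applications made in \cite{SV} to commensurability and to fake quadrics.

\smallskip

The original proof of Theorem~\ref{thm:A} uses discreteness of arithmetic groups, Dickson's list of the finite subgroups of $\PGL_2$ to find a vertex stabilizer, and coverings of square complexes to find the relations. Rungtanapirom, Stix and Vdovina \cite{RSV}~\S2 simplified and generalized it. We adopt their coordinate, in which the generators take the form $1 + \alpha X$. They determine the stabilizer by a direct norm computation, bring in Prasad's volume formula for transitivity, and again reach the presentation through the action on trees. For $q=2$, Gay and Jeronimo \cite{GJ}~\S9.1 prove transitivity by the division algorithm for twisted polynomials. Over number fields, Mendel and Yu \cite{MY} derive transitive actions and presentations from orders of class number one.

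Our proof of \eqref{eq:presentation} needs no group action, no completion and no ideal theory. It has three steps, each a few lines long.
\begin{enumerate}
\item[(i)] The remainder of a polynomial modulo a factor of its reduced norm exhibits a linear factor. This gives the generators.
\item[(ii)] Linear factors of different norms can be exchanged. This gives the relations.
\item[(iii)] Modulo their common norm, a product of linear factors is an explicit multiple of the last one. This shows that there are no further relations.
\end{enumerate}
The ingredients have classical models. Step (i) is the twisted form of a device for quaternion polynomials, see Heged\"us, Schicho and Schr\"ocker \cite{HSS}~\S3.1, who build on Niven \cite{Niven} and on Gordon and Motzkin \cite{GM}. The formula in step (ii) is that of \cite{SV}~\S3.4. Factorization of integral quaternions goes back to Dickson \cite{Dickson}, and its ambiguities are described by Conway and Smith \cite{CS}, Chapter~5. It was used to construct free groups acting on a single tree by Lubotzky, Phillips and Sarnak \cite{LPS}, and over $\bF_q(t)$ by Morgenstern \cite{Morgenstern}. The point of this note is that the congruence in step (iii) replaces both the uniqueness theory of such factorizations and the geometry of square complexes.

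\subsection{Outline of paper}
In Section~\S\ref{sec:twisted} we change variables and record four identities. Section~\S\ref{sec:presentations} establishes all the presentations; the proof of \eqref{eq:presentation} is complete at the end of \S\ref{sec:main}. Trees appear only in Section~\S\ref{sec:geometry}, where we prove simple transitivity and that the groups are irreducible lattices.

\subsection{Notation, terminology}
We write $T_n$ for the $n$-regular tree and $[f]$ for the class of $f \in D^\ast$ in $D^\ast/K^\ast$. For $\lambda \in \bF_{q^2}^\ast$ we put
\[
\bar\lambda = \lambda^q, \qquad N(\lambda) = \lambda \bar\lambda, \qquad \wp(\lambda) = \lambda/\bar\lambda = \lambda^{1-q}.
\]
Since $\bF_{q^2}^\ast$ is cyclic, $N$ maps onto $\bF_q^\ast$, and $\wp$ identifies $\bF_{q^2}^\ast/\bF_q^\ast$ with $\ker(N)$, a group of order $q+1$. Note that $\wp(Z) = \wp(\delta^{(q+1)/2}) = -1$. Finally, we set $\kappa = \tau/(\tau-1)$, so that $\kappa \neq 0,1$, and
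\[
A = \{\alpha \in \bF_{q^2} \ ; \ N(\alpha) = 1\}, \qquad B = \{\beta \in \bF_{q^2} \ ; \ N(\beta) = \kappa\}.
\]

\section{Preliminaries on twisted polynomials} \label{sec:twisted}

\subsection{A change of variables}
Put $X = F/t$ and $u = X^2 = (t-1)/t$. Then $K = \bF_q(u)$, and $X\lambda = \bar\lambda X$ for $\lambda \in \bF_{q^2}$. The subring
\[
P = \bigoplus_{n \geq 0} \bF_{q^2} X^n = \bF_{q^2}[u] \oplus \bF_{q^2}[u] X \ \subset \ D
\]
is the twisted polynomial ring of Ore \cite{Ore}. Degrees in $X$ add under multiplication, so $P$ has no zero divisors. Moreover, $P \cap K = \bF_q[u]$. For $f = f_0 + f_1X$ with $f_0,f_1 \in \bF_{q^2}[u]$, the conjugate quaternion and the reduced norm are
\begin{equation} \label{eq:norm}
f^\ast = \bar f_0 - f_1 X, \qquad \Nrd(f) = f f^\ast = f_0 \bar f_0 - u f_1 \bar f_1,
\end{equation}
where the bar acts on coefficients.

For $\nu \in \bF_q^\ast$ let $\pi_\nu = 1 - \nu u$. This is a central polynomial of degree $2$ in $X$. From
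\begin{equation} \label{eq:places}
\pi_1 = \frac{1}{t}, \qquad \pi_\kappa = \frac{t - \tau}{(1-\tau)t}
\end{equation}
we get $R' = \bF_q[u,1/(\pi_1\pi_\kappa)]$ and $\fO \otimes R' = P[1/(\pi_1\pi_\kappa)]$. An element of the latter ring is a unit precisely when its reduced norm is. Clearing denominators, we find
\begin{equation} \label{eq:units}
G(R') = \{[f] \ ; \ f \in P \text{ and } \Nrd(f) \in \bF_q^\ast \cdot \pi_1^m \pi_\kappa^n \text{ for some } m,n \geq 0\}.
\end{equation}

\subsection{Linear polynomials}
For $\alpha \in \bF_{q^2}^\ast$ we put $L_\alpha = 1 + \alpha X$.

\begin{lem} \label{lem:identities}
Let $\alpha,\beta,\lambda \in \bF_{q^2}^\ast$.
\begin{enumerate}
\item $L_{-\alpha} L_{\alpha} = \Nrd(L_\alpha) = \pi_{N(\alpha)}$.
\item $\lambda L_\alpha = L_{\wp(\lambda)\alpha} \, \lambda$ and $X L_\alpha = L_{\bar\alpha} X$.
\item If $\alpha \neq \beta$, then $L_\alpha L_{\beta'} = L_\beta L_{\alpha'}$, where
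\begin{equation} \label{eq:exchange}
\alpha' = \alpha \cdot \wp(1 - \beta/\alpha), \qquad \beta' = \beta \cdot \wp(1 - \alpha/\beta).
\end{equation}
These elements satisfy $N(\alpha') = N(\alpha)$ and $N(\beta') = N(\beta)$.
\item $L_\alpha L_\beta \equiv (1 + \alpha/\beta) L_\beta$ modulo $\pi_{N(\beta)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Assertion (2) follows from $X\lambda = \bar\lambda X$. The others are read off from
\[
L_\alpha L_\beta = 1 + (\alpha + \beta)X + \alpha\bar\beta u = (1 + \alpha/\beta)L_\beta - (\alpha/\beta) \, \pi_{N(\beta)}.
\]
This is immediate for (1) and (4). For (3) put $\varepsilon = \wp(\alpha - \beta)$. Then $\alpha' = \bar\alpha\varepsilon$ and $\beta' = \bar\beta\varepsilon$. Hence $\alpha' - \beta' = \alpha - \beta$ and $\alpha \overline{\beta'} = \alpha\beta\bar\varepsilon = \beta \overline{\alpha'}$, so the two products have the same coefficients.
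\end{proof}

\begin{defi}
A \textbf{reduced word} over $A$ is a formal product $v = L_{\alpha_1} \cdots L_{\alpha_m}$, with $m \geq 0$, in which $\alpha_i \in A$ and $\alpha_{i+1} \neq -\alpha_i$ for all $i$. Its value in $P$ is also denoted by $v$. Reduced words over $B$ are defined in the same way.
\end{defi}

Let $v$ be a non-empty reduced word over $A$ (resp.\ $B$), and let $\nu = 1$ (resp.\ $\nu = \kappa$). Applying Lemma~\ref{lem:identities}~(4) from left to right gives
\begin{equation} \label{eq:key}
v = L_{\alpha_1} \cdots L_{\alpha_m} \equiv \mu \, L_{\alpha_m} \pmod{\pi_\nu}, \qquad \text{where } \ \mu = \prod_{i=1}^{m-1} \Big(1 + \frac{\alpha_i}{\alpha_{i+1}}\Big) \in \bF_{q^2}^\ast.
\end{equation}
The right hand side has degree $1$, so $\pi_\nu$ does not divide $v$.

\section{Presentations of the quaternionic lattices} \label{sec:presentations}

\subsection{Products of linear factors}
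We first show that the linear polynomials and the constants generate $G(R')$, and then that a product of reduced words does not collapse.

\begin{prop} \label{prop:generation}
The group $G(R')$ is generated by $[\delta]$ and the $[L_\alpha]$ with $\alpha \in A \cup B$.
\end{prop}
\begin{proof}
These classes lie in $G(R')$ by \eqref{eq:units}. Conversely, let $f \in P$ be as in \eqref{eq:units}. We use induction on its degree. If the degree is $0$, then $f$ is a power of $\delta$. Otherwise $\Nrd(f) = ff^\ast$ is not constant, so it is divisible by $\pi_\nu$ for $\nu = 1$ or $\nu = \kappa$. Divide with remainder:
\[
f = h \pi_\nu + \lambda + \mu X, \qquad h \in P, \quad \lambda,\mu \in \bF_{q^2}.
\]
By \eqref{eq:norm}, $\pi_\nu = 1 - \nu u$ divides $N(\lambda) - N(\mu)u$, which means that $N(\mu) = \nu N(\lambda)$. Thus $\mu = \lambda\alpha$ for some $\alpha$ of norm $\nu$; if $\lambda = 0$, then $\mu = 0$ and any such $\alpha$ will do. Therefore
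\[
f = (h L_{-\alpha} + \lambda) \, L_\alpha.
\]
The first factor has smaller degree than $f$ and reduced norm $\Nrd(f)/\pi_\nu$, so the induction hypothesis applies to it.
\end{proof}

\begin{prop} \label{prop:nocollapse}
Let $\lambda \in \bF_{q^2}^\ast$, and let $v$ and $w$ be reduced words over $A$ and $B$ respectively. If $[\lambda v w] = 1$, then $v$ and $w$ are empty and $\lambda \in \bF_q^\ast$.
\end{prop}
\begin{proof}
Let $m$ and $n$ be the lengths of $v$ and $w$. By assumption $f = \lambda vw$ lies in $P \cap K = \bF_q[u]$, so
\[
f^2 = \Nrd(f) = N(\lambda) \, \pi_1^m \pi_\kappa^n.
\]
If $m > 0$, then $\pi_1$ divides $f$. Now $\lambda$ and $w$ are invertible modulo $\pi_1$, because their reduced norms are. So $\pi_1$ divides $v$, contrary to \eqref{eq:key}. Hence $m=0$. The same argument modulo $\pi_\kappa$ gives $n = 0$, and then $\lambda = f \in \bF_q^\ast$.
\end{proof}

\subsection{The main presentation} \label{sec:main}

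\begin{thm} \label{thm:presentation}
Let $\Lambda$ be the abstract group on the right of \eqref{eq:presentation}. The assignment
\[
d \mapsto [\delta], \qquad a \mapsto [ZL_1] = [tZ + ZF], \qquad b \mapsto [ZL_{1/\zeta}] = [tZ + \zeta^{-1}ZF]
\]
defines an isomorphism $\Lambda \to G(R')$.
\end{thm}
\begin{proof}
For $i \in \bZ/(q+1)\bZ$ put
\[
a_i = d^i a d^{-i}, \qquad b_i = d^i b d^{-i}, \qquad x_i = \wp(\delta^i), \qquad y_i = \wp(\delta^i)/\zeta.
\]
The $x_i$ list the elements of $A$ without repetition, and the $y_i$ those of $B$. By Lemma~\ref{lem:identities}~(2), the assignment sends $a_i$ to $[ZL_{x_i}]$ and $b_i$ to $[ZL_{y_i}]$, and we have $L_\alpha Z = Z L_{-\alpha}$.

\smallskip

\emph{The relations hold.} We have $\delta^{q+1} \in K$ and $(ZL_\alpha)^2 = cL_{-\alpha}L_\alpha \in K$. The relation $a_ib_j = b_la_k$ will follow from
\[
L_{-x_i} L_{y_j} = L_{-y_l} L_{x_k}.
\]
By Lemma~\ref{lem:identities}~(3) with $\alpha = -x_i$ and $\beta = -y_l$, this identity holds as soon as
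\[
y_j/y_l = -\wp(1 - x_i/y_l) \quad \text{ and } \quad x_k/x_i = -\wp(1 - y_l/x_i).
\]
Since $x_i/y_l = \zeta\delta^{(i-l)(1-q)}$, these are the equations \eqref{eq:star} with $\wp$ applied to both sides. (As $x_i \neq y_l$, the right hand sides in \eqref{eq:star} are non-zero, so $j$ and $k$ are well defined.)

\smallskip

\emph{The map is surjective.} Its image contains $[\delta]$, hence $[Z]$, hence all $[L_{x_i}]$ and $[L_{y_i}]$. Now apply Proposition~\ref{prop:generation}.

\smallskip

\emph{The map is injective.} In $\Lambda$ the $a_i$ and $b_i$ have square $1$ and are permuted under conjugation by $d$. The relation $a_ib_j = b_la_k$ can therefore be written as $b_l a_i = a_k b_j$, and there is one for every pair $(i,l)$. Given an element of $\Lambda$, move all powers of $d$ to the left, then move the $a_i$ to the left of the $b_l$, and finally cancel equal neighbours. The result is
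\[
d^r \, a_{i_1} \cdots a_{i_m} \, b_{j_1} \cdots b_{j_n}
\]
with no two consecutive letters equal. In the image of this element we move all factors $Z$ to the left and obtain
\[
\big[\delta^r Z^{m+n} \cdot (L_{\pm x_{i_1}} \cdots L_{\pm x_{i_m}}) \cdot (L_{\pm y_{j_1}} \cdots L_{\pm y_{j_n}})\big]
\]
with alternating signs. The two words in parentheses are thus reduced. If the image is trivial, then Proposition~\ref{prop:nocollapse} gives $m = n = 0$ and $\delta^r \in \bF_q^\ast$. So $q+1$ divides $r$, and the element is trivial in $\Lambda$.
\end{proof}

From now on we identify $d,a,b$ with their images.

\subsection{The torsion free lattice}
Put $g_\alpha = [L_\alpha]$, and let $\Gamma_\tau$ be the group generated by the $g_\alpha$ with $\alpha \in A \cup B$.

\begin{thm} \label{thm:gamma}
The group $\Gamma_\tau$ has the following properties.
\begin{enumerate}
\item Each of its elements equals $[vw]$ for reduced words $v$ over $A$ and $w$ over $B$.
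\item With $\alpha'$ and $\beta'$ as in \eqref{eq:exchange}, it has the presentation
\[
\Gamma_\tau = \big\langle \, g_\alpha, g_\beta \ \big| \ g_\alpha g_{-\alpha} = g_\beta g_{-\beta} = 1, \ \ g_\alpha g_{\beta'} = g_\beta g_{\alpha'} \ \ (\alpha \in A, \ \beta \in B) \, \big\rangle.
\]
\item It is torsion free, and $G(R') = \Gamma_\tau \rtimes \langle d \rangle$ with $d$ of order $q+1$.
\end{enumerate}
\end{thm}
\begin{proof}
The relations in (2) hold by Lemma~\ref{lem:identities}. They imply $g_{-\beta} g_\alpha = g_{\alpha'} g_{-\beta'}$ for all $\alpha \in A$ and $\beta \in B$. So, using only these relations, any word can be sorted and then cancelled down to the form in (1). By Proposition~\ref{prop:nocollapse}, a word of this form is trivial in $\Gamma_\tau$ only if it is empty. This proves (1) and (2).

Suppose that $[f] \in \Gamma_\tau$ has prime order $\ell$, where $f$ is a product of polynomials $L_\alpha$. Then $f$ and $f^\ast$ commute and have constant term $1$. Since $f^\ell \in K$, we have $f^\ell = (f^\ast)^\ell$. If $\ell$ is the characteristic of $\bF_q$, this says that $(f - f^\ast)^\ell = 0$. Otherwise we use
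\[
(f - f^\ast)\big(f^{\ell-1} + f^{\ell-2}f^\ast + \cdots + (f^\ast)^{\ell-1}\big) = 0,
\]
in which the second factor has constant term $\ell \neq 0$. In both cases $f = f^\ast$. As $q$ is odd, it follows that $f \in K$, a contradiction. So $\Gamma_\tau$ is torsion free and meets $\langle d \rangle \simeq \bF_{q^2}^\ast/\bF_q^\ast$ trivially. It is normalized by $d$ by Lemma~\ref{lem:identities}~(2), and Proposition~\ref{prop:generation} completes the proof of (3).
\end{proof}

\begin{rmk}
The generators $a_\xi$, $b_\eta$ of \cite{SV} are the classes $[(tZ + \xi F)Z] = g_{-\xi/Z}$, where the index has norm $-c$ or $-c\kappa$. So $\Gamma_\tau$ is the group that bears this name there. In that notation, \eqref{eq:exchange} says that $a_\xi b_\eta = b_\lambda a_\mu$ for $\eta = \lambda^q(\lambda - \xi)^{1-q}$ and $\mu = \xi^q(\xi - \lambda)^{1-q}$. This agrees with \cite{SV}~\S3.4. The version of April 2013 prints plus signs when it repeats these formulas in \S4.4.
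\end{rmk}

\subsection{Inverting $t-1$}
Put $s = [F] = [X]$, and let $z$ be the power of $d$ that equals $[\zeta]$.

\begin{cor} \label{cor:GR}
The group $\Delta = \langle d,s \rangle$ is dihedral of order $2(q+1)$, and $G(R) = \Gamma_\tau \rtimes \Delta$. A presentation of $G(R)$ is obtained from \eqref{eq:presentation} by adding the generator $s$ and the relations
\[
s^2 = (ds)^2 = (sa)^2 = (szb)^2 = 1.
\]
\end{cor}
\begin{proof}
Since $R = R'[1/u]$, the group $G(R)$ is described by \eqref{eq:units} with an additional power of $u$ allowed in $\Nrd(f)$. If $u$ divides $\Nrd(f)$, then $f$ has constant term $0$ by \eqref{eq:norm}, so $f \in PX$. Hence $G(R) = G(R') \cdot \langle s \rangle$. Moreover $s \notin G(R')$, because $\Nrd(X) = -u$ has odd order at $u = 0$. We have $s^2 = 1$, and Lemma~\ref{lem:identities}~(2) gives
\[
sds = d^{-1}, \qquad sas = a, \qquad sbs = zbz^{-1}, \qquad sg_\alpha s = g_{\bar\alpha}.
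\]
Thus $G(R) = G(R') \rtimes \langle s \rangle = \Gamma_\tau \rtimes \Delta$. A presentation of the first of these semidirect products is obtained by adding $s^2 = 1$ and the first three formulas to \eqref{eq:presentation}. Since $a^2 = b^2 = 1$, these are equivalent to the stated relations.
\end{proof}

\section{The action on the product of trees} \label{sec:geometry}

\subsection{The two trees}
Let $\nu \in \{1,\kappa\}$, and write $\pi = \pi_\nu$ and $\fo = \bF_q[[\pi]]$. By \eqref{eq:places}, the field $\bF_q((\pi))$ is the completion of $K$ at $t = \infty$ if $\nu = 1$, and at $t = \tau$ if $\nu = \kappa$. Choose $\lambda \in \bF_{q^2}$ of norm $\nu$. As $q$ is odd, $1-\pi$ has a square root in $\fo$, and $\omega = \lambda^{-1}\sqrt{1-\pi}$ satisfies $\omega\bar\omega = u$. Let $\bF_{q^2}$ act on $\bF_{q^2}[[\pi]] \simeq \fo^2$ by multiplication, and let $X$ act by $y \mapsto \omega \bar y$. This defines a homomorphism of $\bF_q[u]$-algebras
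\[
\rho : P \to \rM_2(\fo).
\]
Because $D$ is central simple of dimension $4$, the map $\rho$ extends to an isomorphism $D \otimes_K \bF_q((\pi)) \simeq \rM_2(\bF_q((\pi)))$ under which $\Nrd$ becomes $\det$. In particular, $D^\ast/K^\ast$ embeds in $H_\nu = \PGL_2(\bF_q((\pi)))$.

We use the following standard facts, see \cite{Serre}~II~\S1. The Bruhat--Tits tree $\dT_\nu$ of $H_\nu$ is $(q+1)$-regular. The group $H_\nu$ is transitive on its vertices, and the standard vertex $o_\nu$ has the compact open stabilizer $\PGL_2(\fo)$. If $M \in \rM_2(\fo)$ has non-zero determinant and $M \not\equiv 0$ modulo $\pi$, then
\begin{equation} \label{eq:distance}
\dist(o_\nu, M.o_\nu) = \ord_\pi(\det M).
\end{equation}

\begin{lem} \label{lem:tree}
Words over $B$ fix $o_1$, and $v \mapsto v.o_1$ is a bijection from the reduced words over $A$ to the vertices of $\dT_1$. The same holds for $\dT_\kappa$ with $A$ and $B$ interchanged.
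\end{lem}
\begin{proof}
We treat $\dT_1$, the other case being identical. For $\beta \in B$ the determinant $\pi_\kappa$ of $\rho(L_\beta)$ is a unit of $\fo$, which proves the first claim.

For $\alpha \in A$ we have $\det \rho(L_\alpha) = \pi$, so $\rho(L_\alpha) \not\equiv 0$ modulo $\pi$. By \eqref{eq:key}, also $\rho(v) \not\equiv 0$ for every reduced word $v$ over $A$. By \eqref{eq:distance}, a reduced word of length $m$ therefore moves $o_1$ by the distance $m$. If $v \neq v'$ are reduced, then $[v]^{-1}[v']$ is the class of a non-empty reduced word, so $v.o_1 \neq v'.o_1$. Finally, for $m \geq 1$ there are $(q+1)q^{m-1}$ reduced words of length $m$, and just as many vertices at distance $m$ from $o_1$.
\end{proof}

\subsection{Simple transitivity}

\begin{thm} \label{thm:transitive}
The action of $\Gamma_\tau$ on the vertices of $\dT_1 \times \dT_\kappa$ is simply transitive. The quotient is a square complex with one vertex and with fundamental group $\Gamma_\tau$.
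\end{thm}
\begin{proof}
By Theorem~\ref{thm:gamma}~(1), every element of $\Gamma_\tau$ is of the form $[vw]$, and by Lemma~\ref{lem:tree}
\[
vw.(o_1,o_\kappa) = (v.o_1, \, vw.o_\kappa).
\]
Given a vertex $(x,y)$, the lemma provides exactly one $v$ with $v.o_1 = x$, and then exactly one $w$ with $w.o_\kappa = v^{-1}.y$. This is simple transitivity. The stabilizers of cells are consequently finite, hence trivial as $\Gamma_\tau$ is torsion free. This gives the second claim.
\end{proof}

\begin{cor} \label{cor:lattice}
The groups $\Gamma_\tau$, $G(R')$ and $G(R)$ are irreducible cocompact lattices in $H_1 \times H_\kappa$.
\end{cor}
\begin{proof}
Let $U \subset H_1 \times H_\kappa$ be the compact open stabilizer of $(o_1,o_\kappa)$. Theorem~\ref{thm:transitive} says that $\Gamma_\tau \cap U = 1$ and $\Gamma_\tau U = H_1 \times H_\kappa$. So $\Gamma_\tau$ is discrete and cocompact, and so are the other two groups, which contain it with finite index.

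All three groups are infinite and project injectively to each factor. Hence no subgroup of finite index is the product of a subgroup of $H_1$ and a subgroup of $H_\kappa$. The projections are also non-discrete, because by Lemma~\ref{lem:tree} the compact stabilizer of $o_\nu$ contains infinitely many elements of $\Gamma_\tau$. So the lattices are irreducible in either of the usual senses.
\end{proof}

This completes the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}.

\end{document}
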